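# Credible Auctions without Deposits or Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

A platform that runs a sealed-bid auction can enter fake bids and withdraw them after it has seen the real ones. Cancelling the sale whenever someone withdraws is a poor remedy, since any buyer could then cancel it. To our knowledge, every known truthful, credible and optimal auction that survives withdrawals relies on deposits, timed cryptography, a trusted quorum, or an ascending clock with exponentially many rounds.

We show that none of these is necessary. Assuming only trapdoor permutations, we implement Myerson's optimal auction, for arbitrary independent priors and any matroid constraint, in $O(n^2\lambda^2)$ rounds. Here $n$ is the number of identities and $\lambda$ is the security parameter. The auction always delivers a correct outcome, it never fines a buyer who disappears, and the platform and seller gain only a negligible amount by deviating. In particular, we obtain all the incentive guarantees of the platform-assisted auction of Chung, Wu and Shi without its timed commitments or trusted setup.

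We also prove two separations. Without a timing assumption, no cryptography gives these guarantees in constantly many rounds. Without cryptography, error $\epsilon$ requires $\Omega(\epsilon^{-1/3})$ rounds, even with a broadcast channel.

## 1 Introduction

An auction is *credible* if the party running it has no reason to cheat. Akbarpour and Li [AL20] showed that, without cryptography, the ascending auction is essentially the only credible, truthful and optimal auction. It takes one round per possible price, which is exponential in the length of a bid. Chung, Wu and Shi [CWS25] extended the question to *platform-assisted auctions*. There the platform and the seller are different players, the platform may collude with the seller or with a buyer, and anyone can create fake identities.

Cryptography hides bids, but it cannot make a bidder keep talking. A platform can commit to many fake bids, watch the real ones being opened, and abandon every fake bid that would have won. Secure multi-party computation (MPC) does not remove this attack, because without an honest majority the adversary may see the output first and then abort [Cle86]. Earlier auctions therefore fine those who abort [FW20, EFW22, CFK23, GZ25], force their bids open by a slow computation [BN00, FKPS21, TAF+23, CWS25], or trust some servers not to collude [NPS99].

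Each remedy has a cost. Fines also fall on honest buyers who lose their connection. Timed commitments fail against an adversary with sufficiently fast hardware. Trusted servers are what credibility was meant to avoid.

**Is ordinary cryptography enough?** There is a reason to doubt it. The known completely fair protocol for comparing two numbers also takes one round per possible value [GHKL08]. Rational fairness [GK12] needs a strict incentive to follow the protocol, and a seller is almost indifferent among prices near its optimal reserve. Nevertheless, the answer is yes.

### Our Results and Contributions

### 1.1 Auctions with Guaranteed Output

We require that, whatever any coalition does, the outcome is that of the prescribed auction on a set of bids containing every honest bid. Nobody can then cancel the sale, or push the price below what the honest buyers alone would generate. A buyer who falls silent is treated as having bid at most its value, so it is never penalized.

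We call this *guaranteed output*. It is stronger than robustness as defined in [CWS25], which asks only that the honest players accept. It is what the ascending auction offers against silent buyers, and what forced opening achieves in the protocol of [CWS25].

### 1.2 Feasibility from Standard Assumptions

**Theorem 1.1 (Informal: standard cryptography suffices).** *Assume trapdoor permutations. For any independent priors and any matroid constraint, Myerson's auction can be run truthfully and with guaranteed output in $O(n^2\lambda^2)$ rounds, regardless of the size of the value domain. The platform and seller, using any polynomial number of fake identities, can increase their expected revenue only negligibly.*

The protocol runs in polynomial time whenever the auction's own rules do. In the setting of [CWS25], it gives incentive compatibility for buyers (bIC), the platform (pIC) and the seller (sIC). It does the same for the platform colluding with one buyer (1-pbIC) or with the seller (psIC).

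**Corollary 1.2 (Informal: dream auction without timed commitments).** *For $k$ identical items there is an auction with guaranteed output, polynomially many rounds and no setup that satisfies bIC, pIC and 1-pbIC. For regular priors it is also revenue optimal, Bayesian psIC and Bayesian sIC.*

The protocol is an ascending auction whose clock jumps directly from one bid to the next. In each step an MPC finds the lowest remaining bidder and, with some probability, tells it privately that it has lost. A cheating platform gets to see one such step for free. We choose the probabilities so that lower bidders are told sooner. By the time the free look is worth anything, the honest buyers whom the platform hoped to keep have already left, often enough to cancel the gain.

This is a feasibility result, and the protocol is much slower than that of [CWS25]. It uses broadcast in every round and publishes the losing bids. Fake identities can lengthen it, although they cannot derail it. Whether the number of rounds can be made independent of $n$ remains open.

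### 1.3 Impossibility Results

**Theorem 1.3 (Informal: guaranteed output + psIC + constant rounds ⟹ timing assumption).** *Against polynomial-time players, a second-price auction with guaranteed output and error $2^{-\lambda}$ needs $\Omega(\lambda/\log\lambda)$ rounds for some prior and some number of identities. It needs $\Omega(\log\lambda)$ rounds even for two buyers with uniform $\lambda$-bit values. A constant number of rounds forces constant error.*

**Theorem 1.4 (Informal: information-theoretic psIC ⟹ exponentially many rounds).** *Against unbounded players, a second-price auction with error $\epsilon$ needs $\Omega(\epsilon^{-1/3})$ rounds for some prior. This holds even with broadcast, and even if the auction need not tolerate aborts.*

Together these results separate three regimes. The table is for one item, $O(\lambda)$-bit values, $n=\mathrm{poly}(\lambda)$ and error $2^{-\lambda}$. The upper bounds do not count the error of the cryptographic primitives.

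| Strategic players | Rounds sufficient | Rounds necessary |
|---|---|---|
| unbounded | $2^{O(\lambda)}$ [AL20, CWS25] | $2^{\Omega(\lambda)}$ (Theorem 4.4) |
| polynomial time | $O(n^2\lambda^2)$ (Theorem 5.1) | $\Omega(\lambda/\log\lambda)$ (Theorem 4.3) |
| too slow to open a timed commitment | $O(1)$ [CWS25] | |

### 1.4 Additional Related Work

**Credible auctions with deposits.** Ferreira and Weinberg [FW20] gave a two-round auction for monotone hazard rate priors. Chitra, Ferreira and Kulkarni [CFK23] used broadcast to cover strongly regular priors, and Ganesh and Zhang [GZ25] treated matroids. Essaidi, Ferreira and Weinberg [EFW22] handled all priors in a constant expected number of rounds. All of these auctions confiscate collateral from bidders who abort.

**Fairness.** Revealing an output at a hidden random time is an idea from rational secret sharing [HT04]. It was later used for fair computation [GHKL08, GK12], and Miltersen, Nielsen and Triandopoulos [MNT09] applied rational cryptography to auctions with strict participation incentives. What is new here is a revelation rate that depends on the bid, which lets us do without strict incentives. Our first two lower bounds use the look-ahead attack of Cleve [Cle86]. Bonneau et al. [BBCE24] showed that fair coin flipping with a dishonest majority requires delay functions.

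**Ascending auctions.** The order in which we eliminate and serve buyers is that of the ascending matroid auction of Bikhchandani et al. [BVSV11].

## 2 Model

### 2.1 Players, Strategies and Utilities

We use the model of [CWS25]. There is a platform, a seller, and unit-demand buyers. Values lie in a finite subset of $[0,1]$ that contains $0$. Everyone has a private channel to the platform and access to a broadcast channel. At the end, the platform's view determines the outcome, and each player accepts or rejects its own part of it. Payments are non-negative, and a winner's payment can be collected.

Communication is in synchronous rounds. A coalition may read the honest messages of a round before sending its own. It may create fake identities, but it cannot hijack honest ones. Unless we say otherwise, it is a non-uniform probabilistic polynomial-time (PPT) machine, with *no further limit on the work it does within a round*.

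A buyer's utility is its value if it is served, minus the payments of all its identities. The platform earns what it does not pass on to the seller, and our platform passes on everything. The seller, alone or with the platform, therefore earns the total payment of the honest buyers. A coalition containing the platform gets $0$ if an honest player rejects.

The notions bIC, pIC and 1-pbIC say that the relevant coalition gains at most a negligible amount by deviating, for every vector of honest values. Bayesian sIC and psIC say the same in expectation over the honest values.

### 2.2 Ladder Auctions

**Definition 2.1 (Ladder auction).** A ladder auction consists of a loopless matroid on the identities, whose independent sets are the sets that can be served, together with the following data for each identity $j$:

- a finite set $P_j\subset(0,1]$ of *rungs*;
- a strictly increasing map $\mathsf{key}_j$ from $P_j$ to the positive integers, where different identities use disjoint sets of keys.

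Let $\mathsf{price}_j(c)$ be the lowest rung of $j$ whose key exceeds $c$, or $\infty$ if there is none. A buyer's *bid* is its highest rung not exceeding its value, and its *true key* is the key of that rung. A buyer with no such rung does not participate.

The rules apply to any distinct positive real keys. The *critical key* of a participant $j$ is the least $c\ge0$ such that $j$ is not spanned by the other participants with keys above $c$. Participant $j$ wins if its key exceeds its critical key $c$, and it then pays $\mathsf{price}_j(c)$. Losers pay nothing.

For $k$ identical items, the $k$ highest keys win and the critical key of a winner is the $(k+1)$-st highest. Note that *adding participants never lowers a critical key*.

We assume that rungs are rational and that all the maps above, and independence in the matroid, are computable in polynomial time. A prior for $v_j$ *fits* the ladder if the revenue curve $R_j(p)=p\cdot\Pr[v_j\ge p]$ is non-increasing on $P_j$.

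### 2.3 Guaranteed Output

A *quitter* is a buyer who follows the protocol for some number of rounds and then falls silent.

**Definition 2.2 (Guaranteed output).** An execution is *sound* if there is a set of participants, with distinct positive *effective keys*, such that:

1. the honest buyers who participate are exactly those with a bid, and they have their true keys;
2. a quitter participates only if it has a bid, and then with at most its true key;
3. all honest players accept the outcome of the auction on these keys, and all payments go to the seller.

A protocol has *guaranteed output* if, against every PPT coalition, it is sound except with negligible probability.

## 3 Preliminaries

**Fact 3.1 (Optimal auctions [Mye81, Elk07]).** *For independent priors with finite support, expected revenue is maximized by serving a feasible set of maximum total ironed virtual value, with a fixed tie-breaking order, and charging threshold prices.*

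For a matroid, this is a ladder auction that the priors fit. Group the values of $j$ by their ironed virtual value $\bar\phi_j$. Let the rungs be the lowest values of the groups with $\bar\phi_j>0$, and order keys by $(\bar\phi_j,j)$. For consecutive rungs $p<p^+$ we have
$$R_j(p)-R_j(p^+)=\bar\phi_j(p)\Pr[p\le v_j<p^+]\ge0.$$

In an ideal call with *identifiable abort*, the adversary first receives the outputs of the corrupt parties. It then either lets all honest parties receive their outputs, or names a corrupt party, whom all honest parties *blame*.

**Fact 3.2 (MPC [GMW87, IOZ14, CRSW22]).** *Assume certified enhanced trapdoor permutations. Every PPT functionality has a constant-round protocol over a broadcast channel, without setup, that is secure with identifiable abort against any number of malicious parties.*

Such protocols compose sequentially [Can00], and the same assumption gives digital signatures. Since all messages are broadcast, we adopt the convention that a call in which some party omits a message is aborted, and the first such party is blamed. A quitter has therefore behaved honestly in every completed call in which it took part.

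## 4 Impossibility Results

In this section one item is sold by a second-price auction with reserve $\rho=1/2$. The rungs are the possible values that are at least $\rho$. Buyers are ranked by value, and the larger identity wins a tie.

Consider any protocol that ends within $r$ rounds when run with identities $1,\dots,n$. It has *error $\epsilon$* for a prior $\mathcal D$ if both of the following hold.

- For every value vector and every fixed pattern of quitting, the execution is unsound with probability at most $\epsilon$.
- A coalition that controls everyone except one buyer, whose value is drawn from $\mathcal D$, earns at most $R(\rho)+\epsilon$ in expectation.

Honest play against a lone buyer earns $R(\rho)$. So guaranteed output and Bayesian psIC together imply negligible error.

### 4.1 Guaranteed Output + psIC ⟹ No Constant-Round Auction

**Proof roadmap.** A buyer who quits at the start cannot win, while the highest buyer wins if it quits at the end. We show that the probability of a quitter winning can grow only so fast from one round to the next. The results of this subsection allow any trusted setup that is independent of the values.

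Let $\mathsf{Ex}(Y,t)$ be the execution in which the buyers outside $Y$ quit after round $t$ and everyone else is honest. The members of $Y$ are the *stayers*. All these executions use the same values and coins, and $\mathsf{Ex}(Y,r)$ is the honest execution.

**Fact 4.1.**

1. *In a sound execution, the winner has value at least $\rho$ and outranks every other stayer. The item is sold if some stayer has value at least $\rho$. A stayer who wins pays at least $\rho$, and at least the value of every other stayer.*
2. *A buyer outside $Y$ wins $\mathsf{Ex}(Y,0)$ with probability at most $\epsilon$.*
3. *Let $i$ be the only honest player and let $i\notin Y$. A PPT coalition can compute the outcome of $\mathsf{Ex}(Y,t)$, and then make the real execution equal to $\mathsf{Ex}(Y',t-1)$ for a set $Y'\ni i$ of its choice.*

*Proof.* Part 1 follows from Definition 2.2. In part 2, the execution does not depend on that buyer's value, and a win with value $0$ would be unsound. For part 3, the coalition plays honestly for $t-1$ rounds and reads the round-$t$ messages of $i$. It can now finish $\mathsf{Ex}(Y,t)$ in its head, since that execution needs nothing more from $i$. It has not yet sent its own round-$t$ messages, so it can still silence the buyers outside $Y'$. ∎

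Part 3 is the step that timed commitments prevent, because finishing the execution takes longer than the coalition is allowed to wait.

**Theorem 4.2 (Two uniform buyers).** *Let $n=2$, let $T$ be even, and let $\mathcal D$ be uniform on $\{0,\frac1T,\dots,\frac{T-1}T\}$. Then $\epsilon+1/T\ge2^{-7\cdot2^r}$. This holds for any tie-breaking rule.*

*Proof.* Define
$$I_t=\sum_{i=1}^2\Pr\big[v_1,v_2\ge\rho\text{ and }i\text{ wins }\mathsf{Ex}(\{3-i\},t)\big]\le\tfrac12 .$$
We may assume $\epsilon\le1/8$. Then $I_0\le2\epsilon$ and $I_r\ge1/4-\epsilon\ge1/8$.

Let $i$ be honest with value $x$, and let the coalition draw a fake value $y$ from $\mathcal D$. Let $F_i$ be the event that $y\ge\rho$ and $i$ wins $\mathsf{Ex}(\{3-i\},t)$. The fake buyer stays if $F_i$ occurs or $y<\rho$. Otherwise it quits after round $t-1$.

By Fact 4.1, buyer $i$ pays at least $\rho\mathbf 1[x\ge\rho]+(y-\rho)\mathbf 1[F_i]$, with three exceptions:

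- one of the three executions involved is unsound;
- $x=y$;
- $x,y\ge\rho$ and the fake buyer wins $\mathsf{Ex}(\{i\},t-1)$.

The first term of the payment has expectation $R(\rho)$, and an exception costs at most $1$. Summing over the two choices of $i$,
$$\sum_i\mathbf E\big[(y-\rho)\mathbf 1[F_i]\big]\le I_{t-1}+8\epsilon+2/T .$$
For any $\eta\ge0$ we have $\Pr[\rho\le y<\rho+\eta]\le\eta+1/T$, so the left side is at least $\eta(I_t-2\eta-2/T)$. Taking $\eta=I_t/4$ gives $I_t^2\le8(I_{t-1}+\delta)$, where $\delta=8\epsilon+3/T$.

Hence $J_t=\max(I_t,\delta)/16$ satisfies $J_t^2\le J_{t-1}$. It follows that $\delta/16=J_0\ge J_r^{2^r}\ge128^{-2^r}$, which implies the claim. ∎

For the next two theorems, let $\mathcal E_K$ be the prior on the values
$$\theta_z=\frac K{2K-z+1}\quad(z=1,\dots,K),\qquad\Pr[v\ge\theta_z]=\frac1{2\theta_z}.$$
Every price $\theta_z$ earns exactly $1/2$ from a lone buyer, so the second-price auction with reserve $\theta_1=1/2$ is optimal. Each value below $\theta_K$ has probability $1/(2K)$, the value $\theta_K$ has probability above $1/2$, and $\theta_{z+1}-\theta_z\ge1/(4K)$.

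**Theorem 4.3 (Many identities).** *Let $n=r+2$ and $\mathcal D=\mathcal E_n$. Then $\epsilon\ge(16n^3)^{-(r+1)}$.*

*Proof.* Let $q_t$ be the largest probability that a buyer outside $Y$ wins $\mathsf{Ex}(Y,t)$. The maximum is over all sets $Y\ni t+1$ and all $\mathbf v\in\{\theta_1,\dots,\theta_n\}^n$ with $v_z=\theta_z$ for $z\le t+1$. Fact 4.1 gives $q_0\le n\epsilon$. Taking $\mathbf v=(\theta_1,\dots,\theta_n)$ and $Y=\{r+1\}$ gives $q_r\ge1-\epsilon$.

Fix $t\ge1$ and a pair $(Y,\mathbf v)$ attaining $q_t$. In a sound execution a winning quitter outranks buyer $t+1$. So some $i\notin Y$ with $i>t+1$ wins with probability at least $(q_t-\epsilon)/n$.

Let this buyer be honest with value $x\sim\mathcal E_n$, and let the coalition use the fake values $\mathbf v_{-i}$. Let $F$ be the event that $i$ wins $\mathsf{Ex}(Y,t)$. Since $x=v_i$ with probability at least $1/(2n)$, we have $\Pr[F]\ge(q_t-\epsilon)/(2n^2)$. The coalition plays $\mathsf{Ex}(\{i,t,t+1\},t-1)$ if $F$ occurs, and $\mathsf{Ex}(\{i,t\},t-1)$ otherwise.

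Buyer $i$ wins ties against $t$ and $t+1$. It therefore pays at least
$$\theta_t\mathbf 1[x\ge\theta_t]+(\theta_{t+1}-\theta_t)\mathbf 1[F],$$
unless one of the three executions is unsound or a quitter wins one of the last two. These exceptions have total probability at most $3\epsilon+2q_{t-1}$. Thus
$$\frac{q_t-\epsilon}{8n^3}\le2q_{t-1}+4\epsilon,$$
which gives $q_t+3\epsilon\le16n^3(q_{t-1}+3\epsilon)$. Iterating, $1\le(16n^3)^r(n+3)\epsilon$. ∎

### 4.2 Information-Theoretic psIC ⟹ Exponentially Many Rounds

**Proof roadmap.** An unbounded coalition can change a fake buyer's value in mid-protocol, to any other value consistent with the transcript. So an honest buyer's message cannot say much about which of the prices still open to the coalition is best. It follows that each message can rule out only one more value.

**Theorem 4.4 (Unbounded coalitions).** *Let $n=2$, $K=2r+2$ and $\mathcal D=\mathcal E_K$. Suppose that coalitions are unbounded and the only setup is a public string. Then $\epsilon\ge1/(100K^3)$, even if soundness is required only when nobody quits.*

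*Proof.* Number the buyers' messages $1,\dots,2r$, counting all that a buyer sends in one round as one message. A transcript $\tau$ of length $s$ consists of the public string, the coins of the platform and seller, and the first $s$ messages. By the rectangle property of communication protocols,
$$\Pr[\tau\mid v_1,v_2]=\gamma(\tau)\,\ell_1^\tau(v_1)\,\ell_2^\tau(v_2),$$
where $\ell_i^\tau(v)$ is the probability that buyer $i$ with value $v$ has coins consistent with $\tau$. A new message changes only its sender's factor.

Fix $s$. Let the sender of message $s$ be honest, with factor $\ell$, and let the other buyer be fake, with factor $\ell'$. For $z\ge2$, let $y_z\in\{\theta_{z-1},\theta_z\}$ be the fake value against which the honest buyer faces the price $\theta_z$. Put $L_z=\mathbf E[\ell(x)\mid x\ge\theta_z]$, so that $L_K=\ell(\theta_K)$. We claim that
$$\sum_{|\tau|=s}\gamma(\tau)\min\{\ell'(y_z),\ell'(y_K)\}\,|L_z-L_K|\le12\epsilon.\tag{1}$$

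To see this, let the coalition start with the value $y_z$. After message $s$, if $L_K>L_z$, it switches to $y_K$ with probability $\min\{1,\ell'(y_K)/\ell'(y_z)\}$, and resamples the fake buyer's coins conditioned on $\tau$. The law of this execution is at most the sum of the laws of two honest executions, so it is unsound with probability at most $2\epsilon$. Its revenue is therefore at least
$$\frac12+\frac12\sum_{|\tau|=s}\gamma(\tau)\min\{\ell'(y_z),\ell'(y_K)\}(L_K-L_z)^+-2\epsilon .$$
This is at most $1/2+\epsilon$. Adding the same bound with $z$ and $K$ exchanged proves (1).

Call a transcript of length $s$ *balanced* if $\ell_i(\theta_z)\ge\ell_i(\theta_K)/2$ for both buyers and all $z>s$. Transcripts of length $0$ are balanced. Suppose that $\tau$ first becomes unbalanced at message $s$. Then $\ell(\theta_z)<\ell(\theta_K)/2$ for some $s<z<K$. Writing $Q_z=\Pr[x\ge\theta_z]$, we have
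$$Q_z(L_z-L_K)-Q_{z+1}(L_{z+1}-L_K)=\frac{\ell(\theta_z)-\ell(\theta_K)}{2K},$$
so $|L_z-L_K|+|L_{z+1}-L_K|\ge\ell(\theta_K)/(4K)$. Also, $\ell'(y_{z'})\ge\ell'(\theta_K)/2$ for all $z'>s$, because $\ell'$ has not changed since length $s-1$.

Summing (1) over all $z>s$, such transcripts have total probability at most $96K^2\epsilon$ under the values $(\theta_K,\theta_K)$. Under these values, the final transcript is therefore balanced and awards the item to buyer 2 with probability at least $1-\epsilon-192rK^2\epsilon$.

Since $K-1>2r$, each such transcript keeps at least half its probability under $(\theta_K,\theta_{K-1})$, where it is unsound. Hence $1\le(3+192rK^2)\epsilon\le100K^3\epsilon$. ∎

## 5 Compiling a Ladder Auction to a Protocol with Guaranteed Output

### 5.1 Compiler

The public state consists of a set $S$ of *active* buyers, an integer *clock* $c$, and a counter $t$. Let $n$ be the number of registered identities, and let $\lambda\ge2$.

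**Parameter choices.** Put $\xi=2^{-\lambda}$. Define *rates*
$$\Delta_0=\xi^{n+1},\qquad\Delta_t=(\Delta_0+\dots+\Delta_{t-1})/\lambda\quad(1\le t<m),\qquad\Delta_m=\infty,$$
where $m$ is the first index with $\Delta_0+\dots+\Delta_{m-1}>\lambda2^n$. The partial sums grow by a factor $1+1/\lambda$ per step, so $m=O(n\lambda^2)$.

For a key $\kappa>c$, define its *weight* $w(\kappa)$ by
$$u_j(\kappa)=\xi+1-\frac{\mathsf{price}_j(c)}{\mathsf{price}_j(\kappa-1)},\qquad w(\kappa)=\prod_{j\in S}\frac1{u_j(\kappa)} .$$
Active buyers will always have keys above $c$, so the numerators are finite. Each $u_j$ is non-decreasing and takes values in $[\xi,2]$. Hence $w$ is non-increasing and
$$2^{-n}\le w(\kappa)\le\xi^{-n}.\tag{2}$$

**Cryptographic building blocks.** We compute two functionalities using Fact 3.2.

- $\mathsf{Seal}$ takes a rung $b_j$ from each $j\in S$, replacing an invalid input by the lowest rung. It samples a signature key pair, gives everyone the verification key, and gives $j$ the pair $(j,b_j)$ with a signature on it.
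- $\mathsf{Probe}$ takes the signed bid of each $j\in S$. If some input is invalid, it announces the first offender, and we treat this as an abort blaming that buyer. Otherwise it finds the active buyer $j^*$ with the lowest key $\kappa$, and tosses a secret coin with heads probability $1-e^{-\Delta_tw(\kappa)}$. It gives everyone a fresh verification key, and privately gives each $j\in S$ a *slip* signed under that key. The slip is the *blank* $(j,\bot)$, except that on heads $j^*$ receives the *exit slip* $(j^*,b_{j^*})$.

The coins are sampled precisely enough that their total statistical error is at most $2^{-\lambda}$.

> **Jumping-clock auction**
>
> **Registration.** Every buyer who has a bid broadcasts its identity. Let $S$ be the set of these identities, and set $c=t=0$. The registered buyers, the platform and the seller take part in every call until they are expelled. To *expel* a party, bar it from later calls, remove it from $S$ if it is there, and set $t=0$.
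>
> **Main loop.** Repeat the following.
>
> 1. Every $j\in S$ that lies in no circuit of $S$ leaves $S$, wins, and pays $\mathsf{price}_j(c)$. Stop if $S$ is empty.
> 2. If no call to $\mathsf{Seal}$ has completed, call it, expel the blamed party if it aborts, and return to Step 1.
> 3. Call $\mathsf{Probe}$. If it aborts, expel the blamed party and return to Step 1.
> 4. Every active buyer broadcasts its slip.
>    - If a valid exit slip $(j,b_j)$ appears, then $j$ *drops out*: remove $j$ from $S$, and set $c=\mathsf{key}_j(b_j)$ and $t=0$.
>    - Otherwise, if some active buyer did not broadcast its valid blank, expel the first such buyer.
>    - Otherwise, increase $t$ by one.
>
> **Outcome.** Everyone accepts. Buyers who did not win pay nothing, and the seller receives all payments.

For $k$ identical items, Step 1 says that everyone left wins as soon as $|S|\le k$. The counter can exceed $m$ only if the cryptography fails, in which case everyone stops.

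**Intuition.** Take one item, one honest buyer with value $x$, current price $p$, and one fake bid $y>p$. The platform would like to keep the fake bid when $x>y$ and withdraw it when $x<y$. An exit slip for the fake buyer proves that $x>y$. If no such slip has come, the platform can abort and hope to collect $p$.

But an honest buyer with $x<y$ has meanwhile been receiving exit slips at a higher rate than the fake buyer would have. Once it gets one, the fake buyer wins and the platform earns nothing. The platform is one probe ahead, and one probe is only a $1/\lambda$ fraction of the total rate so far. The difference in weights makes up for it.

It matters that only the lowest buyer is probed. Otherwise a second fake bid just below $y$ would already exclude most values in $[p,y)$, and their early exit would cost the platform nothing.

**Theorem 5.1 (Main theorem).** *Under the assumption of Fact 3.2, the following hold for every ladder auction.*

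1. *The jumping-clock auction ends within $O(n^2\lambda^2)$ rounds and has guaranteed output.*
2. *For every vector of honest values, the platform gains at most a negligible amount by deviating. The same holds for a buyer who can be served only under its own identity, alone or together with the platform.*
3. *Suppose that the honest buyers' values are independent and their priors fit the ladders. Then no PPT coalition of the platform, the seller and fake buyers can increase the honest buyers' expected total payment by more than a negligible amount. In the ideal game below, the increase is $O(n^22^{-\lambda})$.*

We prove part 1 in this section, and parts 2 and 3 in Section 6.

### 5.2 The Ideal Game

First replace every MPC execution by an ideal call with identifiable abort. The calls are sequential and polynomially many. So, for every vector of honest values, the public sequence of wins, dropouts and expulsions changes indistinguishably. Next, discard the negligible event that the coalition forges a signature, and make the coins exact. Signature keys are independent of everything else, so the adversary can simulate all keys and signatures itself.

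What remains is the following *ideal game*. The adversary fixes its bids when $\mathsf{Seal}$ completes, knowing only who has registered. In each probe it sees the slips of its own buyers. It then either aborts and has one of its own parties expelled, or lets the probe *complete*. In the second case the honest slips are published, and the adversary publishes any subset of its own. Supplying an invalid input amounts to aborting without looking at the slips.

It suffices to prove bounds on expected utility, and efficiently checkable properties of the outcome, in this game. From now on the adversary may be unbounded.

### 5.3 Proof of Guaranteed Output

A *run* is the sequence of probes from one with $t=0$ up to the next dropout or expulsion. During a run, $S$, $c$ and $w$ are fixed. A probe that produces an exit slip always ends its run: it is aborted, or the slip is published, or the holder fails to publish a blank.

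The probe with $t=m$ always produces an exit slip, so a run has at most $m+1$ probes. There are at most
$$N:=2n+2$$
runs, since at most $n$ buyers drop out and at most $n+2$ parties are expelled. There are also at most $n+3$ calls to $\mathsf{Seal}$. This gives $O(n^2\lambda^2)$ rounds.

**Lemma 5.2.** *Every execution of the ideal game is sound.*

*Proof.* Honest parties are never expelled. Only the lowest active buyer can drop out, so the key of every active buyer exceeds the clock. Assign effective keys as follows.

- Honest buyers get their true keys, and buyers who drop out get the keys they published.
- Any other winner gets the key of the rung it pays.
- The buyers expelled from $S$ at clock $c$ get increasing keys in $(c,c+1)$, in order of expulsion.

A quitter gets at most its true key. The assignment is efficiently computable from the public sequence of events and the honest values.

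The losers leave $S$ in increasing order of effective key. When a loser leaves, it has the lowest effective key in $S$, and by Step 1 it lies in a circuit of $S$. It is thus spanned by participants with higher keys, and it loses under Definition 2.1 as well.

Now consider the winners. At any time, past winners lie in no circuit of $S\cup\{\text{past winners}\}$. This follows by induction, since deleting elements creates no circuits. Let $g$ be the effective key of the latest loser, or $0$ if there is none. The participants with keys above $g$ are $S$ and some past winners. So $j\in S$ is spanned by the others with keys above $g$ exactly when it lies in a circuit of $S$. If it does, it remains spanned for every threshold below the next loser's key.

Hence $j$ wins in Step 1 exactly when $g$ reaches its critical key. Since $\lfloor g\rfloor=c$, it pays $\mathsf{price}_j(c)=\mathsf{price}_j(g)$, as required. ∎

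## 6 Proofs of Incentive Compatibility

**Proof roadmap.** We bound the payment of each honest buyer separately, and hand all other players to the adversary. We write the buyer's prior as a mixture of equal-revenue measures, under which every posted price earns the same. For each such measure, and each history that ends with the buyer winning, we compare the likelihood of the history under a low bid with its likelihood under the top bid. Aborts can push this ratio above $1$ for some bids. The next lemma shows that they cannot do so on average, however many aborts there are.

### 6.1 A Technical Lemma

**Lemma 6.1.** *Let $(a_s,d_s)$ be finitely many pairs with $a_s\ge0$, $d_s>0$ and $\sum_sa_s\le\lambda$, where $\lambda\ge2$. Define*
$$\Lambda(z)=\exp\sum_{s:\,d_s>z}\Big(\frac{a_s}\lambda-a_s\Big(\frac{d_s}z-1\Big)\Big).$$
*Then $\int_0^Z\Lambda(z)\,dz\le Z$ for every $Z>0$.*

*Proof.* Let $A(z)=\sum_{d_s>z}a_s$ and $\Psi(z)=\sum_sa_s(d_s/z-1)^+$, so that $\Lambda=e^{A/\lambda-\Psi}$. Since $0\le A\le\lambda$, convexity gives $e^{A/\lambda}\le1+(e-1)A/\lambda\le1+A$.

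The function $G(z)=ze^{-\Psi(z)}$ is continuous and tends to $0$ at $0$. Away from the points $d_s$,
$$G'(z)=e^{-\Psi(z)}\Big(1+\sum_{d_s>z}\frac{a_sd_s}z\Big)\ge e^{-\Psi(z)}(1+A(z))\ge\Lambda(z).$$
So the integral is at most $G(Z)\le Z$. ∎

### 6.2 Bounding the Payment of One Buyer

**Lemma 6.2.** *In the ideal game with $n\le2^\lambda$, let $i$ be the only honest player, with a prior that fits its ladder. Suppose that $i$ never wins with a bid below the rung $x_0$. Then its expected payment is at most $R_i(x_0)+O(n2^{-\lambda})$.*

*Proof.* By averaging we may assume that the adversary is deterministic. Below, $x$ and $M$ range over the rungs of $i$, and $x^+$ is the rung after $x$.

**Histories.** Consider a probe at which $i$ is active. By Step 1, some other buyer is active too. Call the lowest of the others the *rival*. The rival's key never decreases over time. We say that $x$ is *above* or *below* the rival according to $\mathsf{key}_i(x)$.

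The probe is a *hit* if the rival receives an exit slip, whether or not the probe then completes. Otherwise it is a *miss*. As long as $i$ publishes only blanks, the whole execution is determined by the sequence of hits and misses. Let $\Omega$ be the set of such sequences that end with $i$ winning.

For $\omega\in\Omega$, let $p(\omega)$ be the price that $i$ pays. Let $W_x(\omega)$ be the probability that $i$ wins with history $\omega$ when it bids $x$. This probability is a product with one factor per probe. If the rate is $\Delta$ and the rival's key is $y$, the factor is:

| | hit | aborted miss | completed miss |
|---|---|---|---|
| $x$ above the rival | $1-e^{-\Delta w(y)}$ | $e^{-\Delta w(y)}$ | $e^{-\Delta w(y)}$ |
| $x$ below the rival | $0$ | $1$ | $e^{-\Delta w(\mathsf{key}_i(x))}$ |

Split $\omega$ into its *head*, which ends with the last hit, and its *tail*. Either part may be empty. A hit ends its run, so the tail consists of whole runs. Nobody drops out in the tail, so the clock $c$ is constant there and $p(\omega)=\mathsf{price}_i(c)$.

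Call $x$ *viable* if it is above the rival of the last hit. If there is no hit, every rung is viable. If $x$ is not viable then $W_x(\omega)=0$. A viable $x$ satisfies $x\ge p(\omega)$ and is above every rival in the head. So the head contributes the same factor $H(\omega)$ for all viable $x$.

For a run $s$ of the tail, let $w_s$ be its weight function and $y_s$ its rival's key. Let $a_s$ be $w_s(y_s)$ times the total rate of its completed probes. Let $e_s$ be $w_s(y_s)$ times the rate of its aborted probe, or $0$ if there is none. For viable $x$, the table gives $W_x(\omega)=H(\omega)\prod_sg_s(x)$, where
$$g_s(x)=\begin{cases}\exp(-a_s-e_s)&\text{if $x$ is above the rival,}\\ \exp\big(-a_s\,w_s(\mathsf{key}_i(x))/w_s(y_s)\big)&\text{if $x$ is below the rival.}\end{cases}\tag{3}$$
Call $\omega$ *long* if $\sum_sa_s>\lambda$, and *short* otherwise.

**Claim 6.3.** *For every $x$, we have $\sum_{\omega\text{ long}}W_x(\omega)\le(N+1)e^{-\lambda}$.*

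*Proof.* Since $w_s$ is non-increasing, $g_s(x)\le e^{-a_s}$ in both cases of (3). Thus $W_x(\omega)$ is at most $e^{-\lambda}$ times the probability, under bid $x$, that the execution begins with the head of $\omega$. A head determines $\omega$, because the tail contains only misses. Distinct heads with the same number of runs are mutually exclusive events, and that number lies between $0$ and $N$. ∎

For a rung $M$, define the *equal-revenue measure* $\mu_M$ on the rungs up to $M$ by
$$\mu_M(x)=\frac1x-\frac1{x^+}\quad(x<M),\qquad\mu_M(M)=\frac1M .$$

**Claim 6.4.** *For every short $\omega$ and every rung $M$,*
$$p(\omega)\sum_{x\le M}\mu_M(x)W_x(\omega)\le e^{N\xi}(1+\xi)\,W_M(\omega).$$

*Proof.* If $M$ is not viable, then no $x\le M$ is viable and both sides vanish. So assume that $M$ is viable. Write $p=p(\omega)$, and for rungs $x\ge p$ put
$$u(x)=u_i(\mathsf{key}_i(x))=\xi+1-p/x .$$
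Then $p\,\mu_M(x)=u(x^+)-u(x)$ for $p\le x<M$. Let $d_s=u_i(y_s)$.

We record two estimates. First, a run that reaches $t=m$ has $a_s>\lambda$ by (2), so no run in the tail does. An aborted probe with $1\le t<m$ has $e_s=a_s/\lambda$, and one with $t=0$ has $e_s\le\xi$ by (2). Hence
$$e_s\le a_s/\lambda+\xi.\tag{4}$$
Second, every $u_j$ is non-decreasing. Keeping only the factor of $w_s$ that belongs to $i$, we get
$$\frac{w_s(\mathsf{key}_i(x))}{w_s(y_s)}\ge\frac{d_s}{u(x)}\qquad\text{whenever $x\ge p$ is below the rival.}\tag{5}$$

Fix a viable $x<M$ and any $z\in[u(x),u(x^+))$. We compare $g_s(x)$ with $g_s(M)$.

- If $M$ is below the rival, so is $x$. Then $g_s(x)\le g_s(M)$, because $w_s$ is non-increasing.
- If $x$ is above the rival, so is $M$. Then $g_s(x)=g_s(M)$, and $d_s\le u(x)\le z$.
- If $x$ is below the rival and $M$ is above it, then $d_s\ge u(x^+)>z$. By (3), (4) and (5),
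$$\frac{g_s(x)}{g_s(M)}\le\exp\Big(\xi+\frac{a_s}\lambda-a_s\Big(\frac{d_s}z-1\Big)\Big).$$

Let $\Lambda$ be the function of Lemma 6.1 for those runs of the tail in which $M$ is above the rival. It does not depend on $x$. Among these runs, the third case occurs exactly when $d_s>z$. Multiplying over all runs,
$$W_x(\omega)\le e^{N\xi}\Lambda(z)\,W_M(\omega)\qquad\text{for all }z\in[u(x),u(x^+)).$$
This holds trivially for non-viable $x\in[p,M)$ as well, and rungs below $p$ contribute nothing. Integrating over $z$, summing over $x$, and applying Lemma 6.1,
$$p\sum_{x\le M}\mu_M(x)W_x(\omega)\le e^{N\xi}W_M(\omega)\Big(\int_0^{u(M)}\Lambda(z)\,dz+\frac pM\Big)\le e^{N\xi}W_M(\omega)\Big(u(M)+\frac pM\Big).$$
Finally, $u(M)+p/M=1+\xi$. ∎

**Finishing the proof of Lemma 6.2.** Let $\alpha_M=R_i(M)-R_i(M^+)$, where $R_i$ is taken to be $0$ above the top rung. These numbers are non-negative because the prior fits the ladder. We have
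$$\Pr[i\text{ bids }x]=\sum_{M\ge x}\alpha_M\mu_M(x),$$
since both sides give mass $R_i(x)/x$ to the rungs from $x$ upward.

The expected payment from short histories is therefore
$$\sum_M\alpha_M\sum_{\omega\text{ short}}p(\omega)\sum_{x\le M}\mu_M(x)W_x(\omega)\le e^{N\xi}(1+\xi)\sum_M\alpha_M\sum_{\omega\in\Omega}W_M(\omega),$$
by Claim 6.4. The inner sum on the right is the probability that $i$ wins with bid $M$. It is at most $1$, and it is $0$ for $M<x_0$. Since $\sum_{M\ge x_0}\alpha_M=R_i(x_0)\le1$, the right side is at most $R_i(x_0)+O(n2^{-\lambda})$.

Prices are at most $1$, so by Claim 6.3 the long histories add at most $(N+1)e^{-\lambda}$. ∎

### 6.3 Completing the Proof of Theorem 5.1

For an identity $j$, let $h_j$ be the price it would face if its only competitors were the honest buyers other than itself. Adding participants never lowers a critical key. So by Lemma 5.2, *whenever $j$ wins it pays at least $h_j$*.

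**Part 2.** An honest seller receives every payment. The platform therefore earns at most $0$, which is what it earns honestly. A buyer with value $v$ who is served under identity $j$ has utility at most $(v-h_j)^+$, even together with the platform. Honest play achieves this, since the buyer then wins exactly when $v\ge h_j$ and pays $h_j$.

**Part 3.** Fix an honest buyer $i$ and condition on the other honest values. This determines $h_i$, and by independence it leaves the prior of $i$ unchanged. If $h_i=\infty$, then $i$ never pays. Otherwise $i$ pays $R_i(h_i)$ in expectation under honest play.

Under any deviation, $i$ never wins with a bid below $h_i$. Let the adversary simulate all the other honest players, and apply Lemma 6.2 with $x_0=h_i$. The expected payment of $i$ is at most $R_i(h_i)+O(n2^{-\lambda})$. Averaging over the other values and summing over $i$ gives a total gain of $O(n^22^{-\lambda})$, where $n$ bounds the number of honest and fake identities. ∎

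### 6.4 Applying the Compiler

Fact 3.1 and Theorem 5.1 give Theorem 1.1. We finish with the permissionless setting of [CWS25], in which a buyer may also be served under a fake identity.

**Corollary 6.5 (Dream auction without timed commitments).** *Make the assumption of Fact 3.2. Let there be $k$ identical items, let the values be the multiples of $2^{-\lambda}$ in $[0,1]$, and let the reserve be any value $\rho>0$. There is an $O(n^2\lambda^2)$-round auction with guaranteed output that satisfies computational bIC, pIC and 1-pbIC. If the values are i.i.d. from a regular prior with optimal reserve $\rho$, the auction is also revenue optimal and satisfies computational Bayesian psIC and sIC.*

*Proof.* Use the uniform matroid of rank $k$. Let every identity have as rungs all values from $\rho$ upward, and order keys by value and then by identity.

Part 2 of Theorem 5.1 gives pIC. For bIC and 1-pbIC, let $h$ be the larger of $\rho$ and the $k$-th highest honest value, or $\rho$ if there are fewer than $k$ honest buyers. Every winning identity of the coalition pays at least $h$. So a coalition whose buyer has value $v$ gets at most $(v-h)^+$. Honest play gets at least $(v-h-2^{-\lambda})^+$, and the difference is negligible.

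For a regular prior with virtual value $\phi$, we have $R(p)-R(p^+)=\phi(p)\Pr[v=p]\ge0$ for all $p\ge\rho$. So the prior fits the ladder, and part 3 of Theorem 5.1 gives Bayesian psIC and sIC. The auction serves the $k$ highest buyers with non-negative virtual value at threshold prices, so it is optimal by Fact 3.1. ∎

**Remark 6.6.** In this auction a price can depend on identities by one tick. Charging the bid of the last dropout instead, or $\rho$ if there is none, changes each price by at most $2^{-\lambda}$. This makes the auction weakly symmetric in the sense of [CWS25], and preserves its guarantees up to negligible terms.
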